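# Mirzakhani's recursion from the Witten–Kontsevich theorem by one differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xu proved that Mirzakhani's recursion for Weil–Petersson volumes is equivalent to the Witten–Kontsevich theorem. We give a proof of under a page that needs no closed formula for powers of $\kappa_1$ in terms of $\psi$ classes. We insert $e^{s\kappa_1}$ into a suitable form of the Witten–Kontsevich recursion. The $s$-derivative of the error is then the same error with one more marked point, so the error vanishes. The same proof covers all $\kappa$ classes.

## 1. The theorem

Let $\psi_i$ be the cotangent classes on $\overline{\mathcal M}_{g,n}$. Let $\pi:\overline{\mathcal M}_{g,n+1}\to\overline{\mathcal M}_{g,n}$ forget the last point, and put $\kappa_a=\pi_*(\psi_{n+1}^{a+1})$. For a tuple $f=(f_1,\dots,f_n)$ of series in $\mathbb Q[s][[x]]$, set

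$$
\langle f\rangle_g=\int_{\overline{\mathcal M}_{g,n}}e^{s\kappa_1}f_1(\psi_1)\cdots f_n(\psi_n)\ \in\mathbb Q[s].
$$

The bracket is $0$ by convention if $g<0$ or $2g-2+n\le0$. It is symmetric and $\mathbb Q[s]$-multilinear. It depends on only finitely many coefficients of each $f_j$, so all sums of brackets below are finite.

Put $e_d=(2d+1)!!\,x^d$ for $d\ge0$, with $e_{-1}=0$ and $(-1)!!=1$. Define $\mathbb Q[s]$-linear operators $D_d$ termwise by

$$
D_d\,x^m=\frac{e_{d+m-1}}{(2m-1)!!}\qquad(d,m\ge0).
$$

For a given genus $g$, put

$$
\begin{aligned}
R_d(f)={}&\sum_{j=1}^n\langle f_1,\dots,D_df_j,\dots,f_n\rangle_g\\
&+\frac12\sum_{\substack{p+q=d-2\\p,q\ge0}}\Big(\langle e_p,e_q,f\rangle_{g-1}+\sum_{\substack{0\le h\le g\\ I\sqcup J=\{1,\dots,n\}}}\langle e_p,f_I\rangle_h\,\langle e_q,f_J\rangle_{g-h}\Big).
\end{aligned}
$$

Both recursions below are asserted for all $g,d\ge0$ and all tuples $f$ of length $n\ge0$ with $2g-2+n>0$. Their left sides have $n+1$ marked points. This range therefore omits only $\overline{\mathcal M}_{0,3}$ and $\overline{\mathcal M}_{1,1}$, which supply the initial values.

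The **Witten–Kontsevich theorem** [W, K], in the form of Dijkgraaf, Verlinde and Verlinde [DVV], is

$$
\langle e_d,f\rangle_g=R_d(f)\qquad\text{at }s=0. \tag{WK}
$$

**Mirzakhani's recursion** [M1], in the form of Mulase and Safnuk [MS], is

$$
\langle e_d,f\rangle_g=\sum_{b\ge0}\beta_b\,s^b\,R_{d+b}(f),
\qquad\text{where}\quad \sum_{b\ge0}\beta_bz^b=\frac{\sqrt{2z}}{\sin\sqrt{2z}}. \tag{M}
$$

When the $f_j$ are powers of $x$, the coefficient of $s^a$ in (M) is, term by term, the formula of [LX1, Theorem 2.5].

**Theorem (Liu–Xu).** *The recursions (WK) and (M) are equivalent. In particular, (M) holds.*

## 2. Earlier proofs, and what is new

Mirzakhani proved her recursion by hyperbolic geometry [M1] and deduced (WK) from it [M2]. Mulase and Safnuk [MS] rewrote it as (M) and as Virasoro constraints. Eynard and Orantin [EO] identified it with a matrix-model recursion.

The implication (M) ⇒ (WK) is immediate. The two shortest routes I know to the converse are the following.

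1. **Expansion and resummation** [LX1, LX2]. The push-forward of a $\psi$-monomial along a map forgetting several points is a sum over permutations [AC]. Kaufmann, Manin and Zagier [KMZ] invert this by an alternating sum over set partitions. Liu and Xu expand $\kappa_1^a$ by that formula, apply (WK) to each term, and resum the four resulting families of terms. They then invert a power series.

2. **Translation.** The generating function of mixed $\kappa$ and $\psi$ numbers is Witten's free energy with translated times. Manin and Zograf [MZ] derived this for higher Weil–Petersson volumes from [KMZ]. Such changes of variables can also be obtained by integrating a vector field; compare [KK, BC]. One writes (WK) as Virasoro constraints, translates the operators, extracts coefficients, and inverts the same power series. See [MS] and [LX2, §4] for the link between the translation and (M).

Both routes first solve the problem of expressing all $\kappa_1$-integrals through $\psi$-integrals. **The proof below shows that this problem need not be solved.** The new step is to differentiate the error in the recursion itself, which gives the homogeneous equation (4).

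Equation (4) can be viewed as an infinitesimal form of the translation argument. Because it is homogeneous with zero initial value, there is nothing to integrate or resum. This removes the permutation formula, its inversion and the resummation from the first route. It removes the translation theorem, the partition function and the conjugation of Virasoro operators from the second.

The other two steps are familiar. Step 1 is the usual forgetful-map calculation, as in Do and Norbury's dilaton equation [DN], with one more power of $\psi$. Step 3 is the series inversion of [MS, LX1].

Apart from the projection formula, we use only the two standard comparison rules for forgetting one point [AC, §1], on which the earlier routes also rest. On $\overline{\mathcal M}_{g,n+1}$, for $2g-2+n>0$,

$$
\kappa_a=\pi^*\kappa_a+\psi_{n+1}^a,\qquad \psi_{n+1}\,\psi_i=\psi_{n+1}\,\pi^*\psi_i\quad(i\le n). \tag{1}
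$$

Section 3 is the entire proof. Section 4 contains complements on which it does not depend.

## 3. Proof of the theorem

Setting $s=0$ in (M) gives (WK). Conversely, assume (WK), and put

$$
v=xe^{-sx},\qquad w=-\partial_sv=x^2e^{-sx}.
$$

**Step 1. Differentiation adds a point.** *If the $f_j$ do not depend on $s$, then for all $g$ and $n$,*

$$
\partial_s\langle f\rangle_g=\langle f,w\rangle_g. \tag{2}
$$

In the stable range, (1) shows that the integrand on the right is $\psi_{n+1}^2\,\pi^*\big(e^{s\kappa_1}\prod f_j(\psi_j)\big)$. Its push-forward is $\kappa_1e^{s\kappa_1}\prod f_j(\psi_j)$, the integrand on the left. Outside the stable range both sides vanish, because $\psi^2=0$ on $\overline{\mathcal M}_{0,3}$ and $\overline{\mathcal M}_{1,1}$.

**Step 2. The error vanishes.** *For $2g-2+n>0$ and $d\geq 0$,*

$$
\langle D_dv,f\rangle_g=R_d(f). \tag{3}
$$

Fix $g$ and $d$, and let $\Delta(f)=R_d(f)-\langle D_dv,f\rangle_g$. Take $f$ independent of $s$. By (2) and the product rule, differentiating a term of $R_d(f)$ inserts $w$ into each of its brackets in turn. This produces every term of $R_d(f,w)$ except the one in which $D_d$ acts on $w$. Thus

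$$
\partial_sR_d(f)=R_d(f,w)-\langle D_dw,f\rangle_g .
$$

By (2) and $\partial_sv=-w$, we also have

$$
\partial_s\langle D_dv,f\rangle_g=\langle D_dv,f,w\rangle_g-\langle D_dw,f\rangle_g .
$$

Subtracting gives

$$
\boxed{\ \partial_s\Delta(f)=\Delta(f,w).\ } \tag{4}
$$

At $s=0$ we have $D_dv=D_dx=e_d$, so (WK) says that $s$ divides every value of $\Delta$. Suppose that $s^a$ divides every value of $\Delta$, for all $n$ with $2g-2+n>0$. If $f$ is independent of $s$, then $\Delta(f)$ has no constant term, and by (4) its derivative is divisible by $s^a$. Hence $s^{a+1}$ divides $\Delta(f)$. By $\mathbb Q[s]$-multilinearity, the same holds for all $f$. By induction, $\Delta=0$.

**Step 3. Solve for $e_d$.** By the definition of $D_d$,

$$
D_dv=\sum_{m\ge0}\frac{(-s)^m}{m!\,(2m+1)!!}\,e_{d+m},
\qquad\text{while}\qquad
\sum_{m\ge0}\frac{(-z)^m}{m!\,(2m+1)!!}=\frac{\sin\sqrt{2z}}{\sqrt{2z}} .
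$$

The last series is the reciprocal of $\sum\beta_bz^b$, so $e_d=\sum_b\beta_bs^bD_{d+b}v$. Substituting this into $\langle e_d,f\rangle_g$ and applying (3) gives (M). ∎

## 4. Complements

### 4.1. All $\kappa$ classes

Identity (3) is [LX1, Proposition 2.4]. Theorems 3.4 and 3.3 of [LX1], proved in [LX2], extend (3) and (M) to arbitrary $\kappa$-monomials. They follow from the argument above by a change of notation.

Adjoin variables $c_1,\dots,c_N$ to $\mathbb Q$, and put $\kappa=\sum c_i\kappa_i$ and $\theta=\sum c_ix^i$. Define the bracket with $e^{s\kappa}$ in place of $e^{s\kappa_1}$, and take

$$
v=xe^{-s\theta},\qquad w=-\partial_sv=x\theta e^{-s\theta}.
$$

Step 1 holds because $\kappa-\theta(\psi_{n+1})=\pi^*\kappa$, because $\pi_*(\psi_{n+1}\theta(\psi_{n+1}))=\kappa$, and because $x^2$ divides $w$. Step 2 is unchanged.

Now set $s=1$. For $\mathbf m\in\mathbb Z_{\ge0}^N$, write $|\mathbf m|=\sum im_i$ and $\mathbf m!=\prod m_i!$. Then (3) reads

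$$
\sum_{\mathbf m}\frac{(-c)^{\mathbf m}}{\mathbf m!\,(2|\mathbf m|+1)!!}\,\langle e_{d+|\mathbf m|},f\rangle_g=R_d(f).
$$

Inverting as in Step 3 gives

$$
\langle e_d,f\rangle_g=\sum_{\mathbf m}\alpha_{\mathbf m}\frac{c^{\mathbf m}}{\mathbf m!}\,R_{d+|\mathbf m|}(f),
\qquad
\sum_{\mathbf m}\alpha_{\mathbf m}\frac{c^{\mathbf m}}{\mathbf m!}:=\Big(\sum_{\mathbf m}\frac{(-c)^{\mathbf m}}{\mathbf m!\,(2|\mathbf m|+1)!!}\Big)^{-1}.
$$

The coefficients of $c^{\mathbf b}/\mathbf b!$ in these two identities are the recursions of [LX1, Theorems 3.4 and 3.3], respectively.

### 4.2. Mirzakhani's integral form

Liu and Xu quote from [MS] the equivalence of (M) with Mirzakhani's original integral recursion. We include a proof for completeness. Return to the bracket of §1, set $s=2\pi^2$, and put

$$
E_L=e^{L^2x/2}=\sum_{m\ge0}\frac{L^{2m}}{(2m+1)!}\,e_m,\qquad
V_g(L_1,\dots,L_n)=\langle E_{L_1},\dots,E_{L_n}\rangle_g .
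$$

By Mirzakhani's symplectic reduction formula [M2], which is independent of her recursion, $V_g$ is the Weil–Petersson volume for boundary lengths $\mathbf L=(L_1,\dots,L_n)$. The normalization is $V_1(L)=(L^2+4\pi^2)/48$.

Let $\mathbf L_{\hat j}$ be $\mathbf L$ with $L_j$ omitted. Define odd polynomials in $u$ by

$$
\begin{aligned}
P_j(u)&=u\,V_g(u,\mathbf L_{\hat j}),\\
Q(u)&=\int_0^uy(u-y)\Big(V_{g-1}(y,u-y,\mathbf L)+\sum_{h,\ I\sqcup J}V_h(y,\mathbf L_I)\,V_{g-h}(u-y,\mathbf L_J)\Big)dy .
\end{aligned}
$$

Put $\sigma(u)=1/(1+e^{u/2})$ and $H(u,t)=\sigma(u+t)+\sigma(u-t)$. The integral recursion is

$$
\partial_t\big(tV_g(t,\mathbf L)\big)=\frac12\sum_{j,\pm}\int_0^\infty H(u,t\pm L_j)P_j(u)\,du+\frac12\int_0^\infty H(u,t)Q(u)\,du. \tag{5}
$$

The last term is the usual double integral, with $u$ the sum of the two lengths.

**Proposition 1.** *The recursions (M) and (5) are equivalent.*

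*Proof.* Take $f=(E_{L_1},\dots,E_{L_n})$, multiply each side of (M) by $t^{2d}/(2d)!$, and sum over $d$. The left side becomes $\partial_t(tV_g(t,\mathbf L))$. The right side becomes $TR(t)$, where

$$
T=\frac{2\pi\partial_t}{\sin2\pi\partial_t},\qquad
R(t)=\sum_d\frac{t^{2d}}{(2d)!}R_d(f)=\frac12\sum_{j,\pm}\int_0^{t\pm L_j}P_j+\frac12\int_0^tQ .
$$

Here the $P_j$ terms come from $D_dE_L=\sum_m\frac{L^{2m}}{(2m)!}e_{d+m-1}$ and the binomial theorem. The $Q$ term comes from the beta integral

$$
\int_0^u\frac{y^{2p+1}(u-y)^{2q+1}}{(2p+1)!\,(2q+1)!}\,dy=\frac{u^{2p+2q+3}}{(2p+2q+3)!}.
$$

The function $\rho=-\sigma'$ is even and decays exponentially. For $|z|<\frac12$, taking $\sigma$ as the variable of integration gives

$$
\int_{\mathbb R}e^{zu}\rho(u)\,du=\int_0^1(1-\sigma)^{2z}\sigma^{-2z}\,d\sigma=\frac{2\pi z}{\sin2\pi z}.
$$

By Taylor's formula, $TF(t)=\int_{\mathbb R}F(t+u)\rho(u)\,du$ for every polynomial $F$. If $F$ is even and $F(0)=0$, folding the integral at $0$ and integrating by parts gives

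$$
TF(t)=\int_0^\infty F(u)\big(\rho(u-t)+\rho(u+t)\big)\,du=\int_0^\infty H(u,t)F'(u)\,du.
$$

Since $T$ commutes with translations, $TR(t)$ is the right side of (5). So (M) implies (5).

Conversely, comparing coefficients of $t$ and $\mathbf L$ in (5) gives (M) at $s=2\pi^2$ for $f_j=x^{d_j}$. For such $f$, a dimension count shows that both sides of (M) are constant multiples of $s^{3g-2+n-d-\sum d_j}$. Hence (M) holds for all $s$. ∎

### 4.3. Positivity of the constants

At the end of [LX1], Liu and Xu conjecture that the reciprocal of

$$
\sum_{\mathbf m}\frac{(-c)^{\mathbf m}}{\mathbf m!\;a_{|\mathbf m|}}
$$

has positive coefficients when $a_k$ is $(2k+1)!!$, $(2k-1)!!$ or $k!$. The first case says that the constants $\alpha_{\mathbf m}$ of §4.1 are positive. I know of no earlier proof. The argument below adapts the classical use of contiguous relations in Gauss's continued fraction; see [PSZ] for branched versions of that method.

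**Proposition 2.** *For real $r>0$, let*

$$
A_r=\sum_{\mathbf m}\frac{(-c)^{\mathbf m}}{\mathbf m!\;\Gamma(r+|\mathbf m|)}\in\mathbb R[[c_1,\dots,c_N]].
$$

*Then every coefficient of $1/A_r$ is positive.*

*Proof.* Comparing coefficients gives

$$
\partial_{c_i}A_r=-A_{r+i},\qquad
A_r=\Big(r+\sum_i ic_i\partial_{c_i}\Big)A_{r+1}=rA_{r+1}-\sum_i ic_iA_{r+i+1}.
$$

In terms of $B_r=A_{r+1}/A_r$, these identities become

$$
\partial_{c_i}\frac1{A_r}=B_r\cdots B_{r+i-1}\,\frac1{A_r},\qquad
rB_r=1+\sum_i ic_i\,B_r\cdots B_{r+i}.
$$

By induction on total degree, for all $r>0$ at once, the second equation shows that every coefficient of $B_r$ is positive. The series $1/A_r$ has constant term $\Gamma(r)>0$, so the same induction applied to the first equation proves the claim. ∎

The three conjectured cases are $r=\frac32$, $\frac12$ and $1$. In the first two, one rescales $c_i\mapsto2^{-i}c_i$ and multiplies $A_r$ by $\Gamma(r)$.
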